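\documentclass[11pt,a4paper]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\sap}{\sigma_{ap}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Sign types of periodic indefinite Sturm-Liouville\\[2mm]
operators: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3cm}\hrule\vspace{.4cm}
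\noindent{\bf Abstract}

\vspace{.3cm}\noindent
A theorem of F.~Philipp states that a periodic Sturm-Liouville operator with a
sign-changing weight has bounded non-real spectrum, and that finitely many points
divide the real line into intervals of definite type. We give a short proof under
the original hypotheses. It rests on Lagrange's identity, the Arzel\`a-Ascoli
theorem and the polar decomposition of a $2\times2$ matrix. It needs neither
direct integrals nor perturbation theory in Krein spaces.
\vspace{.4cm}\hrule

\section*{Introduction}

This note is concerned with the differential expression
\begin{equation*}
\fraka(f):=\frac1w\Big(-(pf')'+qf\Big)
\end{equation*}
on the real line. Throughout, $w$, $p$, $q$ are real and $a$-periodic, $a>0$, with
$w,q,1/p\in L^1(0,a)$, and with $p>0$ and $w\neq0$ almost everywhere. Nothing else
is assumed. The maximal operator of $\fraka$ in $L^2_{|w|}(\R)$ is denoted by $A$.

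For positive $w$ the operator $A$ is self-adjoint, and its spectrum is described by
classical Floquet theory \cite{e,w}. If $w$ takes both signs, $A$ is self-adjoint
only with respect to an indefinite inner product. Its spectrum is still real in the
left-definite case, for which we refer to \cite{dl,ko,mz}, but in general it may
contain non-real curves. Philipp \cite[Theorem 3.1]{p} proved that these curves stay
in a bounded region, and that the real axis splits into finitely many intervals of
definite type, the leftmost of negative and the rightmost of positive type. His
proof decomposes $A$ by the Gelfand transform into operators $A(t)$ on one period
and applies the results of \cite{cl} to them. It then counts the negative squares of
$A(t)$ and follows the signatures of Riesz subspaces as $t$ varies, with a separate
analysis when an eigenvalue passes through zero.

We know of no other proof in this generality. The later results on singular
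operators in \cite{bpt,bstt} concern weights of fixed sign near each endpoint. The
closest later work is that of Behrndt, Chen, Philipp and Qi \cite{bcpq}, which builds
on \cite{qc}. Their Theorems 3.2 and 4.3 give explicit bounds for the non-real and the
exceptional real eigenvalues of regular problems, and these apply to $A(t)$ uniformly
in $t$. However, they require an absolutely continuous function $g$ with $gw>0$
a.e. There is no such function if, for instance, $w$ takes both signs on sets of
positive measure in every interval.

Here we prove Philipp's theorem in full (Theorem \ref{t:main}) by working only with
Bloch solutions of the equation $\fraka(u)=\la u$. Two arguments replace the operator
theory in \cite{p}. First, a compactness argument shows that every Bloch solution
satisfies $\la\int_0^a|u|^2w\,dx>0$ once $|\la|$ is large. It starts from the energy
inequality used in \cite{bcpq}, but needs no function $g$. Second, the Cauchy data of
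an approximate eigensequence of $A$ at the points $ka$, $k\in\Z$, are collected in a
$2\times2$ Gram matrix. In the limit this matrix is invariant under the monodromy,
and so it splits into the contributions of at most two Bloch solutions. This device
is borrowed from control theory: see Rantzer's proof of the Kalman-Yakubovich-Popov
lemma \cite{r} and the related work \cite{yg}. The remaining ingredient is a formula
for the derivative of the discriminant. It is classical for $w>0$ and appears for
indefinite $w$ in \cite[Lemma 3.6]{p}; we include a short proof of the case we need.

Section \ref{s:pre} fixes the operator and the notion of sign type.
Section \ref{s:floq} collects standard facts on the differential equation and one
lemma on matrices. The theorem is stated and proved in Section \ref{s:main}. No
result of \cite{p} or \cite{bcpq} is used.

\section{Preliminaries on sign types}\label{s:pre}

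We write $\|\cdot\|$ for the norm of $L^2_{|w|}(\R)$, $J$ for multiplication by
$\sgn w$, and
$$
[f,g]:=\int_\R f\,\ol g\,w\,dx .
$$
The operator $A$ acts by $Af=\fraka(f)$ on those $f\in L^2_{|w|}(\R)$ for which $f$
and $pf'$ are locally absolutely continuous and $\fraka(f)\in L^2_{|w|}(\R)$. Then
$JA$ is the maximal operator of the same expression with weight $|w|$. A periodic
expression with positive weight is in the limit point case at $\pm\infty$, so $JA$ is
self-adjoint (see \cite[Section 12]{w}). Thus $A$ is closed and $A^*=JAJ$.

An \emph{approximate eigensequence} for $\la\in\C$ is a sequence
$(f_n)\subset\dom A$ with $\|f_n\|=1$ and $(A-\la)f_n\to0$. The set of $\la$ for which
one exists is $\sap(A)$. The following definition, which goes back to \cite{lmm}, is
the one used in \cite{p}.

\begin{defn}
The set $\sigma_\pm(A)$ consists of those $\la\in\sap(A)$ for which every approximate
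eigensequence satisfies $\liminf_{n\to\infty}\big(\pm[f_n,f_n]\big)>0$. A set
$\Delta\subset\R$ is of \emph{positive type} if
$\Delta\cap\sigma(A)\subset\sigma_+(A)$, of \emph{negative type} if
$\Delta\cap\sigma(A)\subset\sigma_-(A)$, and of \emph{definite type} if one of these
two inclusions holds.
\end{defn}

If $\la\in\sigma(A)\setminus\sap(A)$, then the range of $A-\la$ is closed and proper.
Hence $\ol\la$ is an eigenvalue of $A^*=JAJ$, and therefore of $A$. This shows that
\begin{equation}\label{e:ap}
\la\in\sigma(A)\quad\Longrightarrow\quad
\la\in\sap(A)\ \text{ or }\ \ol\la\in\sap(A).
\end{equation}

\section{Bloch solutions and Floquet theory}\label{s:floq}

On one period we use the notation
$$
\|f\|_a^2:=\int_0^a|f|^2|w|\,dx,\qquad
[f,g]_a:=\int_0^af\,\ol g\,w\,dx,\qquad
\|q\|_1:=\int_0^a|q|\,dx .
$$
The Cauchy data of $f$ at $x$ form the column $\hat f(x):=(f(x),(pf')(x))^T$. Let
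$\vphi_\la$ and $\psi_\la$ be the solutions of $\fraka(u)=\la u$ with
$\hat\vphi_\la(0)=(1,0)^T$ and $\hat\psi_\la(0)=(0,1)^T$. Their Cauchy data are
continuous in $(\la,x)$, entire in $\la$, and real for real $\la$. The monodromy
matrix and the discriminant are
$$
L(\la):=\big(\hat\vphi_\la(a),\,\hat\psi_\la(a)\big),\qquad
D(\la):=\operatorname{tr}L(\la)=\vphi_\la(a)+(p\psi_\la')(a).
$$
We have $\det L(\la)=1$, and $\hat u(a)=L(\la)\hat u(0)$ for every solution $u$.

\begin{defn}
A \emph{Bloch solution for $\la$} is a solution $u\neq0$ of $\fraka(u)=\la u$ such that
$\hat u(a)=z\,\hat u(0)$ for some $z\in\C$ with $|z|=1$. The number $z$ is its
\emph{multiplier}.
\end{defn}

The eigenvalues of $L(\la)$ are the roots of $z^2-D(\la)z+1$. So a Bloch solution for
$\la$ exists if and only if $D(\la)\in[-2,2]$, and then $D(\la)=2\Re z$. If $u$ is a
Bloch solution for $\la$, then $\ol u$ is one for $\ol\la$. Moreover, $(pu')\ol u$
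takes the same value at $0$ and at $a$, so integration by parts gives
\begin{equation}\label{e:energy}
\la\,[u,u]_a=\int_0^a\big(p|u'|^2+q|u|^2\big)\,dx .
\end{equation}
In particular, $\la[u,u]_a$ is real.

For $g\in L^2_{|w|}(0,a)$, variation of constants shows that the solution of
$\fraka(e)-\la e=g$, $\hat e(0)=0$, satisfies
$$
\hat e(x)=\int_0^x\big(\hat\vphi_\la(x)\psi_\la(y)-\hat\psi_\la(x)\vphi_\la(y)\big)
g(y)w(y)\,dy .
$$
The kernel in brackets is bounded on $[0,a]^2$ and $w\in L^1(0,a)$. Hence, with a
constant $C_\la$ independent of $g$,
\begin{equation}\label{e:voc}
\|e\|_a+|\hat e(a)|\le C_\la\|g\|_a .
\end{equation}

Finally, we need a known fact from linear algebra; cf.\ \cite{r}.

\begin{lem}\label{l:matrix}
Let $L,G\in\C^{2\times2}$ with $G\ge0$ and $LGL^*=G$. Then
$G=\xi_1\xi_1^*+\xi_2\xi_2^*$ with vectors $\xi_j\in\C^2$, possibly zero, such that
$L\xi_j=z_j\xi_j$ and $|z_j|=1$.
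\end{lem}

\begin{proof}
Put $B:=G^{1/2}$. Since $(LB)(LB)^*=B^2$, the polar decomposition of $LB$ reads
$LB=BU$ with $U$ unitary. Choose an orthonormal basis $\eta_1,\eta_2$ with
$U\eta_j=z_j\eta_j$, and set $\xi_j:=B\eta_j$. Then $L\xi_j=BU\eta_j=z_j\xi_j$ and
$\sum_j\xi_j\xi_j^*=B^2=G$.
\end{proof}

\section{Non-real spectrum and intervals of definite type}\label{s:main}

We can now state the result to be proved.

\begin{thm}[{Philipp \cite[Theorem 3.1]{p}}]\label{t:main}
The set $\sigma(A)\setminus\R$ is bounded, and there are real numbers
$\la_1<\dots<\la_n$ such that
\begin{enumerate}
\item[{\rm(i)}] $(-\infty,\la_1)$ is of negative type;
\item[{\rm(ii)}] $(\la_{j-1},\la_j)$ is of definite type for $j=2,\dots,n$;
\item[{\rm(iii)}] $(\la_n,\infty)$ is of positive type.
\end{enumerate}
\end{thm}

The proof uses three lemmas. Two of them determine the sign of $[u,u]_a$ for Bloch
solutions, and the third carries this information over to $A$. A dot denotes the
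derivative with respect to $\la$.

\begin{lem}\label{l:band}
Let $\la\in\R$ with $|D(\la)|<2$, and let $u$ be a Bloch solution for $\la$. Then
$u(0)\ne0$, $\psi_\la(a)\neq0$, and
$$
\psi_\la(a)\,[u,u]_a=-|u(0)|^2\,\dot D(\la).
$$
\end{lem}

\begin{lem}\label{l:large}
There is $R>0$ such that $\la[u,u]_a>0$ whenever $\la\in\C$, $|\la|\ge R$, and $u$ is a
Bloch solution for $\la$.
\end{lem}

\begin{lem}\label{l:transfer}
Let $\la\in\sigma(A)$. Then there exists a Bloch solution for $\la$. If $\la$ is real
and $\pm[u,u]_a>0$ for all Bloch solutions $u$ for $\la$, then $\la\in\sigma_\pm(A)$.
\end{lem}

\begin{proof}[Proof of Theorem {\rm\ref{t:main}}]
Take $R$ from Lemma \ref{l:large}. If $u$ is a Bloch solution for $\la$ and
$|\la|\ge R$, then $\la$ is real, because $[u,u]_a$ is real, and $[u,u]_a$ has the
sign of $\la$. By Lemma \ref{l:transfer}, the non-real spectrum lies in the disc
$|\la|<R$, the interval $(-\infty,-R)$ is of negative type, and $(R,\infty)$ is of
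positive type.

It remains to subdivide $[-R,R]$, and for this we may assume
$\sigma(A)\neq\varnothing$. Then $D$ takes a value in $[-2,2]$ by
Lemma \ref{l:transfer}, whereas $D(iR)\notin[-2,2]$ by the previous paragraph. So the
entire function $D$ is not constant, and $(D^2-4)\dot D$ has finitely many zeros in
$[-R,R]$. Let $\la_1<\dots<\la_n$ be these zeros together with $\pm R$, and let
$\Delta=(\la_{j-1},\la_j)$. Either $|D|>2$ throughout $\Delta$, or $|D|<2$ throughout
$\Delta$. In the first case $\Delta$ contains no spectrum, by Lemma \ref{l:transfer}.
In the second case Lemma \ref{l:band} shows that the continuous function
$\la\mapsto\psi_\la(a)\dot D(\la)$ has no zero in $\Delta$, and hence that $[u,u]_a$
has one and the same strict sign for all Bloch solutions for all $\la\in\Delta$. By
Lemma \ref{l:transfer}, $\Delta$ is of definite type.
\end{proof}

We turn to the proofs of the lemmas.

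\begin{proof}[Proof of Lemma {\rm\ref{l:band}}]
Since $|D(\la)|<2$, the multiplier $z$ of $u$ is not real. Hence $u$ is not a multiple
of the real solution $\psi_\la$, that is, $u(0)\neq0$. We may therefore assume
$u=\vphi_\la+m\psi_\la$ with $m\in\C$. From $z=u(a)$ we get
\begin{equation}\label{e:imz}
\psi_\la(a)\,\Im m=\Im z\neq0 .
\end{equation}
For real $\mu$ put $y:=\vphi_\mu+m\psi_\mu$. By Lagrange's identity,
$$
(\mu-\la)[y,u]_a=\Big(y\,\ol{pu'}-(py')\,\ol u\Big)\Big|_0^a
=\ol z\,\big(\ol m\,y(a)-(py')(a)\big)+2i\Im m .
$$
Multiply by $z$ and take imaginary parts. As
$\Im\big(\ol m\,y(a)-(py')(a)\big)=-D(\mu)\Im m$ and $2\Re z=D(\la)$, the result is
$$
(\mu-\la)\Im\big(z\,[y,u]_a\big)=-\big(D(\mu)-D(\la)\big)\Im m .
$$
Dividing by $\mu-\la$ and letting $\mu\to\la$ yields
$[u,u]_a\Im z=-\dot D(\la)\Im m$. Now apply \eqref{e:imz}.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{l:large}}]
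Otherwise, since $\la[u,u]_a$ is always real, there are Bloch solutions $u_n$ for
points $\mu_n\neq0$ with $|\mu_n|\to\infty$ and $\mu_n[u_n,u_n]_a\le0$. Normalize them
by $\max_{[0,a]}|u_n|=1$. Then \eqref{e:energy} gives
\begin{equation}\label{e:bound}
\int_0^ap|u_n'|^2\,dx\le\|q\|_1 .
\end{equation}
By the Cauchy-Schwarz inequality, $|u_n(y)-u_n(x)|^2\le\|q\|_1\int_x^yp^{-1}$ for
$0\le x\le y\le a$. By the Arzel\`a-Ascoli theorem we may thus assume that $u_n\to u$
uniformly on $[0,a]$, where $u$ is continuous and $\max|u|=1$.

Put $h_n:=pu_n'/\mu_n$. By \eqref{e:bound}, $\int_0^a|h_n|^2p^{-1}\,dx\to0$, so after
passing to a further subsequence $h_n\to0$ a.e. Integrating the differential equation
and dividing by $\mu_n$, we obtain
$$
\int_x^y wu_n=h_n(x)-h_n(y)+\frac1{\mu_n}\int_x^yqu_n .
$$
In the limit, $\int_x^ywu=0$ for almost all $x,y\in[0,a]$, and by continuity for all.
Hence $wu=0$ a.e. Since $w\neq0$ a.e., this contradicts $\max|u|=1$.
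\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{l:transfer}}]
By \eqref{e:ap}, and because Bloch solutions can be conjugated, we may assume
$\la\in\sap(A)$. Let $(f_n)$ be any approximate eigensequence for $\la$. We show that,
along a subsequence,
\begin{equation}\label{e:limit}
1=\|u_1\|_a^2+\|u_2\|_a^2\qquad\text{and}\qquad
[f_n,f_n]\to[u_1,u_1]_a+[u_2,u_2]_a ,
\end{equation}
where each $u_j$ is zero or a Bloch solution for $\la$. This proves the lemma: the
first relation shows that $u_1$ and $u_2$ are not both zero, and the second can be
applied to a subsequence along which $\pm[f_n,f_n]$ tends to its lower limit.

Write $L:=L(\la)$, and let $\Phi:=(\vphi_\la,\psi_\la)$, a row vector. For $k\in\Z$ put
$v_{n,k}:=\hat f_n(ka)\in\C^2$ and define $e_{n,k}$ on $[0,a]$ by
\begin{equation}\label{e:split}
f_n(ka+x)=\Phi(x)v_{n,k}+e_{n,k}(x).
\end{equation}
Taking Cauchy data at $x=a$ gives
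\begin{equation}\label{e:rec}
v_{n,k+1}=Lv_{n,k}+\hat e_{n,k}(a).
\end{equation}
By periodicity, $e_{n,k}$ solves $\fraka(e)-\la e=\big((A-\la)f_n\big)(ka+\cdot)$ with
$\hat e(0)=0$. So \eqref{e:voc} implies
\begin{equation}\label{e:small}
\sum_{k\in\Z}\big(\|e_{n,k}\|_a^2+|\hat e_{n,k}(a)|^2\big)
\le C_\la^2\,\|(A-\la)f_n\|^2\to0 .
\end{equation}
From \eqref{e:split} and \eqref{e:small} we get $\sum_k\|\Phi v_{n,k}\|_a^2\to1$. As
$\vphi_\la$ and $\psi_\la$ are linearly independent, $v\mapsto\|\Phi v\|_a$ is a norm
on $\C^2$, so the sums $\sum_k|v_{n,k}|^2$ are bounded in $n$. Hence a subsequence of
the matrices
$$
G_n:=\sum_{k\in\Z}v_{n,k}v_{n,k}^*
$$
converges to some $G\ge0$. Now shift the summation index by one and insert
\eqref{e:rec}. By \eqref{e:small} and the Cauchy-Schwarz inequality,
$G_n=LG_nL^*+o(1)$, and so $G=LGL^*$.

Take $\xi_1,\xi_2$ from Lemma \ref{l:matrix}. Each $u_j:=\Phi\xi_j$ is zero or a Bloch
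solution for $\la$, and
$$
\sum_{k\in\Z}|\Phi v_{n,k}|^2=\Phi G_n\Phi^*\ \longrightarrow\
\Phi G\Phi^*=|u_1|^2+|u_2|^2
$$
uniformly on $[0,a]$. Integrate this over $[0,a]$ against $|w|$ and against $w$. By
\eqref{e:split} and \eqref{e:small}, the integrals of the left-hand side differ by
$o(1)$ from $\|f_n\|^2=1$ and from $[f_n,f_n]$, respectively. This is \eqref{e:limit}.
\end{proof}

\begin{rem}
As in \cite{p}, the radius $R$ is not explicit. However, the proof of
Lemma \ref{l:large} is unchanged if $q$ varies with $n$ in a bounded subset of
$L^1(0,a)$. So, for fixed $w$ and $p$, a single $R$ serves all potentials with
$\|q\|_1$ below a given bound.
\end{rem}

\end{document}
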